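\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\epsilon}
\def\sym{\mathop{\rm sym}}
\def\ad{{\rm ad}_H}

\begin{document}

\centerline{\Large\bf Instability of All Extremal Myers-Perry}
\smallskip
\centerline{\Large\bf Black Holes in Six or More Dimensions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every extremal Myers-Perry black hole in $D\ge 6$ is shown to have infinitely many exponentially growing gravitational modes. The nearly extremal black holes are also unstable. No relation among the angular momenta is assumed.
\end{abstract}

\section{Introduction}

Ten years after Kerr found his metric, Teukolsky separated its perturbation equations \cite{Teuk}, and Whiting later used them to show that no mode grows exponentially \cite{Whiting}. In his review of higher dimensional black holes, Horowitz \cite{Horowitz} counted stability among the properties that are lost when $D>4$. For the Myers-Perry solutions \cite{MP}, the evidence was an argument of Emparan and Myers \cite{EM}: a black hole with a single spin has no extremal limit in $D\ge6$, and at large spin it resembles an unstable membrane. Horowitz noted that stability would then impose an extremal limit of its own.

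When the black hole rotates in every plane there is a true extremal limit, as for Kerr, and the horizon need not be thin. One might hope that some of these black holes remain stable all the way to extremality. I will show that none of them do.

By a {\it growing mode} I mean a real solution $h_{ab}$ of the linearized vacuum equations which is invariant under the rotation in each plane and is proportional to $e^{\Gamma t}$ with $\Gamma>0$. It must be smooth on the exterior up to and including the future horizon, decay exponentially at spatial infinity, and not be pure gauge.

\medskip\noindent{\bf Theorem.} {\it Let $D\ge6$, and fix any nonzero values of the rotation parameters $a_i$.

(i) The extremal Myers-Perry black hole with these parameters has infinitely many growing modes, with distinct growth rates.

(ii) There is a $\nu>0$ such that the nonextremal black hole with the same $a_i$ and surface gravity $\kappa$ has at least $(\nu/\pi-o(1))\ln(1/\kappa)$ growing modes as the mass decreases to its extremal value. In particular, it is unstable whenever the mass is close enough to that value.}
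\medskip

The proof starts from the separation of variables recently found by Lyu and Zhao \cite{LZ}, which is rederived in the appendix. The new steps are to find suitable solutions of the angular equations for arbitrary spins, to show that one of them always violates the stability bound of the near horizon geometry, and to build growing modes from it.

\section{Extremal black holes in $D\ge6$}

Write $D=2p+2-\delta$, where $\delta=0$ or $1$, and set $\ep=(1-\delta)/2$. There are $p\ge2$ rotation parameters. Let $A_i=a_i^2$, ordered so that $A_1\ge\dots\ge A_p$. The horizon $r_+$ is the largest zero of
\be
\Delta=\Pi(r^2)-\mu r^{1+\delta},\qquad \Pi(z)=\prod_i(z+A_i).
\ee
A double zero at $r>0$ requires $\sum r^2/(r^2+A_i)=1-\ep$, which is impossible if some $a_i$ vanishes. So the theorem covers every extremal solution with a regular horizon.

When all $a_i\neq0$, the function $\Pi/r^{1+\delta}$ has a single critical point, a minimum, whose value is the extremal mass parameter $\mu_e$. Choose units in which it lies at $r=1$, and define $x_i=1/(1+A_i)$. Then
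\be\label{ext}
0<x_1\le\dots\le x_p,\qquad \sum x_i=1-\ep,\qquad \mu_e=1/\prod x_i .
\ee
At $\mu=\mu_e$,
\be
\Delta=\Delta_2\,(r-1)^2+O\big((r-1)^3\big),\qquad \Delta_2=2\mu_e\sum x_i(1-x_i).
\ee

The near horizon geometry contains an $AdS_2$ factor, and each axisymmetric perturbation acts like a field there with some squared mass $\lambda$. Durkee and Reall \cite{DR} conjectured that the black hole is unstable if the Breitenlohner-Freedman bound $\lambda\ge-1/4$ is violated. They showed that it is violated for equal spins in odd $D\ge7$, in agreement with a numerical instability in $D=9$ \cite{DFMRS}. Tanahashi and Murata \cite{TM} found violations for equal spins in even $D\ge6$. Dias, Monteiro and Santos \cite{DMS} located the onset of instability numerically in $D=7$ with two equal spins, and asked whether any extremal Myers-Perry black hole in $D\ge6$ is stable.

Hollands and Ishibashi \cite{HI} then proved the Durkee-Reall conjecture, in the sense that a violation gives perturbations of negative canonical energy. (For the relation between negative energy and exponential growth, see \cite{PW}.) They expected that for generic spins the bound would have to be tested on a computer. We will test it by hand, and construct the modes directly. These modes should not be confused with the Aretakis type instability \cite{Murata}, in which derivatives on an exactly extremal horizon grow like powers of time.

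\section{Separated perturbations}

Suppose for now that the $A_i$ are distinct. Let $\gamma_i$ be the direction cosines of the rotation planes. In even $D$ there is one more, $\gamma_0$, to which we assign $A_0=0$. The zeros of $\sum\gamma_i^2/(z+A_i)$ lie between consecutive values of $-A_i$ and serve as angular coordinates. Let $z_u$ run over these zeros, the radial coordinate $r^2$, and, in odd $D$, the constant $0$. This gives $p+1$ values in all. Define $r_u^2=z_u$ and
\be
C_u=\prod_{v\ne u}\frac1{z_u-z_v},\qquad \zeta_u=\partial_t+\sum_i\frac{a_i}{z_u+A_i}\,\partial_{\phi_i}.
\ee
Let $\Delta_{(u)}=\Delta$ for the radial coordinate and $\Delta_{(u)}=\Pi(z_u)$ otherwise. The inverse metric and the Killing field $\xi=\partial_t$ are \cite{CLP,FKK}
\be\label{metric}
g^{-1}=\sum_uC_u\Big[\Delta_{(u)}\partial_{r_u}^2-\frac{\Pi(z_u)^2}{\Delta_{(u)}}\zeta_u^2\Big],\qquad \xi=\sum_uC_u\Pi(z_u)\zeta_u ,
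\ee
where $\partial_{r_u}$ is omitted for the constant value $z_u=0$. The product $\sqrt{|g|}\,C_u$ depends on $r_u$ only through a factor $r_u^{-\delta}$.

The spacetime has the principal two-form \cite{FKK}
\be
H=-\tfrac12\,d\Big[\big(r^2+\textstyle\sum A_i\gamma_i^2\big)dt-\sum a_i(r^2+A_i)\gamma_i^2d\phi_i\Big],
\ee
which satisfies
\be\label{cky}
\nabla_aH_{bc}=g_{ab}\xi_c-g_{ac}\xi_b .
\ee
It has the same expression in ingoing coordinates, so it is smooth on the future horizon. We will regard two-index tensors as matrices, with $(\nabla v)_{ab}=\nabla_av_b$. For either sign of $r_u\ne0$, the null vector
\be\label{null}
N_u=\partial_{r_u}+\frac{\Pi(z_u)}{\Delta_{(u)}}\zeta_u\qquad\hbox{obeys}\qquad HN_u=-r_uN_u,\qquad \xi\cdot N_u=-1 .
\ee
In odd $D$ the remaining $\zeta_u$ spans the kernel of $H$.

Here is the result of \cite{LZ} for axisymmetric modes, in real variables.\footnote{The parameters $\omega,s,\sigma$ of \cite{LZ} are $i\Gamma,is_+,is_-$.} Take real constants $s_+\ne s_-$, and put $\alpha=s_++s_-$ and $\tau=1/(s_+-s_-)$. Assume $0<|s_\pm|<r$ and $0<|\alpha|<r$, so in particular $s_\pm+H$ is invertible. Given a function $Z$, define
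\be
V_\pm=(s_\pm+H)^{-1}(dZ\mp2\tau Z\xi),\qquad U=V_++V_-,
\ee
and set $f=\xi\cdot U$ and $\tilde f=\xi\cdot(V_+-V_-)/\alpha$. The perturbation is the symmetric part of
\be\label{h}
M=(s_++H)^{-1}\big(\nabla V_--\tau\,\xi\otimes U-\tilde f g\big),\qquad h=\sym M .
\ee
Now let $P(z)$ be a polynomial of degree at most $p-1$, and take
\be
Z=e^{\Gamma t}R(r)\prod_{\rm angular}\Psi(z_u).
\ee
Suppose that $R$ solves
\be\label{ode}
r^\delta\big(r^{-\delta}\Delta R_r\big)_r-2\sum_\pm\frac{r\Delta R_r-s_\pm(\Gamma\Pi\pm2\tau\Delta)R}{r^2-s_\pm^2}=\Big(\frac{\Gamma^2\Pi^2}{\Delta}+P\Big)R ,
\ee
and that $\Psi(r^2)$ solves the same equation with $\Delta$ replaced by $\Pi$. Then $h$ is a transverse traceless solution of the linearized Einstein equation, provided that
\be\label{pol}
G_\pm(s_\pm^2)=0,\qquad\hbox{and in odd $D$,}\quad P(0)=-\Pi(0)\Big[\Gamma^2+2\sum_\pm\frac{\Gamma\pm2\tau}{s_\pm}\Big].
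\ee
Here, with a prime denoting $d/dz$,
\be
G_\pm(z)=(\Gamma\pm2\tau)\big[2z\Pi'-(1+\delta)\Pi\big]+2s_\pm\Gamma\big(\pm2\tau-\alpha^{-1}\big)\Pi-s_\pm P .
\ee

In terms of $m=\Psi'/\Psi$, the angular equation reads
\be\label{ric}
\frac P\Pi=4z(m'+m^2)+4\Big(\frac{z\Pi'}{\Pi}+\ep\Big)m-\Gamma^2-2\sum_\pm\frac{2zm-s_\pm(\Gamma\pm2\tau)}{z-s_\pm^2}.
\ee
Note that it does not involve the mass.

\section{Angular solutions at zero frequency}

We first solve (\ref{ric}) at the limiting point $\Gamma=0$, $s_\pm=\pm\sqrt\rho$. Try $\Psi=\prod_{j=1}^n(z+w_j)$. The poles of $P$ at $z=-w_j$ and $z=\rho$ are absent if
\be\label{bethe}
\sum_{i=1}^p\frac1{w_j-A_i}+\frac\ep{w_j}-\frac2{w_j+\rho}+\sum_{k\ne j}\frac2{w_j-w_k}=0,\qquad \sum_j\frac\rho{\rho+w_j}=\frac12 .
\ee
As in Stieltjes' treatment of the Lam\'e equation \cite{Szego}, these are the conditions for a critical point of a function,
\be
S=\sum_j\Big[\sum_{i=1}^p\ln|w_j-A_i|+\ep\ln w_j-2\ln(w_j+\rho)\Big]+2\sum_{j<k}\ln|w_j-w_k|+\ln\rho .
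\ee

If $A_1>A_2$, a {\it configuration} will mean a critical point with $\rho>0$ and $A_2<w_1<\dots<w_n<A_1$. One exists for every $n\ge1$, since $S\to-\infty$ at the boundary of this region and as $\rho\to\infty$. If $A_1=A_2$, a configuration will mean $w_j=A_1$ and $\rho=A_1/(2n-1)$. The double zero of $\Pi$ then cancels the pole at $-A_1$. In both cases $P$ is a polynomial of degree at most $p-1$. The other $A_i$ are allowed to coincide in this section and the next.

When $A_1>A_2$, every configuration is a nondegenerate critical point. To see this, let $X=(w_1,\dots,w_n,\rho)$. The off-diagonal entries of the Hessian $S_{ab}$ are positive. The gradient of $S$ is homogeneous in $(X,A_i)$, so $\sum_bS_{ab}X_b$ equals $-\sum_iA_i/(w_a-A_i)^2$ for $a\le n$ and vanishes for $a=n+1$. Hence for $v\ne0$,
\be
\sum_{a,b}S_{ab}X_aX_bv_av_b=\sum_aX_av_a^2\sum_bS_{ab}X_b-\sum_{a<b}S_{ab}X_aX_b(v_a-v_b)^2<0 .
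\ee

We will need a few identities. Define
\be
y_j=\frac z{z+w_j},\quad L=\sum y_j,\quad \eta_j=\frac\rho{\rho+w_j},\quad e_i=\frac\rho{\rho+A_i},
\ee
and let $E=\sum_{i=1}^p e_i$ and $q=4\sum\eta_j^2$. Since $\sum\eta_j=1/2$, we have $q\ge1/n$, and $q<1$ if $n\ge2$. Using $z(2L-1)/(z-\rho)=2\sum y_j(1-\eta_j)$, equation (\ref{ric}) becomes
\be\label{P}
\frac{zP}{4\Pi}=L^2+\Big(\frac{z\Pi'}\Pi+\ep-2\Big)L+\sum_jy_j(2\eta_j-y_j).
\ee
So the coefficient of $z^{p-1}$ in $P$ is $4n(n+p+\ep-3)+4$. In odd $D$, (\ref{ric}) also gives $P(0)=-4\Pi(0)/\rho$. Evaluating (\ref{P}) and its derivative at $z=\rho$, one finds at that point
\be\label{atrho}
\rho P=(q+2E+2\ep-3)\Pi,\qquad \rho^2P'+\ep\rho P=2\rho^2\Pi''+(4\ep-1)\rho\Pi'+\delta\,\Pi .
\ee

Finally, the first equation in (\ref{bethe}), multiplied by $w_j+\rho$, is
\be
\sum_{i=1}^p\frac{e_i}{e_i-\eta_j}+\frac\ep{1-\eta_j}-2+\sum_{k\ne j}\frac{2\eta_k}{\eta_k-\eta_j}=0 .
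\ee
Multiply this by $T_j=(\eta_j-e_1)(e_2-\eta_j)\ge0$ and sum over $j$. Each unordered pair $j,k$ contributes $2\eta_j\eta_k-2e_1e_2$, and the result is
\be\label{sum}
n^2e_1e_2-\frac14=\sum_jT_j\Big[\sum_{i\ge3}\frac{e_i}{e_i-\eta_j}+\frac\ep{1-\eta_j}-1\Big].
\ee
When $A_1=A_2$, the left side and all the $T_j$ vanish, and we read the right side as zero.

\section{Violation of the bound}

Near an extremal horizon, the solutions of (\ref{ode}) with $\Gamma=0$ behave like $(r-1)^{-1/2\pm\sqrt{\lambda+1/4}}$, where $\lambda=P(1)/\Delta_2$. In this section $y_j$ and $L$ are evaluated at $z=1$. From (\ref{P}) and (\ref{ext}),
\be\label{lambda}
\lambda=\frac{2{\cal N}}{\sum x_i(1-x_i)},\qquad {\cal N}=L^2-L+\sum y_j(2\eta_j-y_j).
\ee
For equal spins in odd $D$ this is $2(n-1)(n-p)/p(p-1)$, which reproduces the violation found in \cite{DR}. The central fact is the following.

\medskip\noindent{\it For $D\ge6$ and all nonzero $a_i$, there is a configuration with $n\ge2$, $\rho<1$ and $\lambda<-1/4$.}
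\medskip

The condition $\rho<1$ will keep the poles of (\ref{h}) behind the horizon. It is equivalent to $L>1/2$. By (\ref{ext}), $x_1\le y_j\le x_2<1/2$, so it holds for large $n$ and fails for $n=1$. We take the {\it smallest} $n$ for which some configuration has $\rho<1$, and show that this configuration violates the bound.

\subsection*{Eight or more dimensions}

The first step is to show that
\be\label{window}
0<\beta\le x_2,\qquad\hbox{where}\quad\beta=L-1/2 .
\ee
If $A_1=A_2$ this is immediate from the choice of $n$. Otherwise, remove $w_1$ and maximize the function $S$ for $n-1$ points over $\hat\rho>0$ and $A_2<\hat w_2<\dots<\hat w_n$, subject to $\hat w_j\le w_j$. Suppose $\hat w_j=w_j$ at the maximum, so that $\partial S/\partial\hat w_j\ge0$. For each $k\ge2$ with $k\neq j$ we have $1/(w_j-\hat w_k)\le1/(w_j-w_k)$. Subtracting (\ref{bethe}) gives
\be
\frac{\partial S}{\partial\hat w_j}\le-\frac2{w_j-w_1}+\frac2{w_j+\rho}-\frac2{w_j+\hat\rho}<0,
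\ee
a contradiction. The maximum is therefore a configuration with $n-1$ points, and it must have $\hat L\le1/2$. Since $\hat L\ge L-y_1$, (\ref{window}) follows.

Now let $c=1/\rho-1>0$ and $\bar y=2\sum\eta_jy_j\le x_2$. We have $y_j=\eta_j[1+c(1-y_j)]$, and summing gives $\beta=c(1-\bar y)/2$. Hence
\be
\sum y_j(2\eta_j-y_j)=\sum\eta_jy_j[1-c(1-y_j)]\le\frac{\bar y}2-\frac{\beta\bar y(1-x_2)}{1-\bar y}.
\ee
For $D\ge8$, (\ref{ext}) implies $x_2<1/3$, so $\beta/(1-\bar y)\le1/2$. Using $\beta^2\le\beta x_2$,
\be
{\cal N}+\frac14\le\frac{\bar y}2+\frac{\beta(x_2-\bar y)}{1-\bar y}\le\frac{x_2}2 .
\ee
By (\ref{lambda}), it remains to check that $\sum x_i(1-x_i)<2-4x_2$. In even $D$ the left side is less than $1/2$, so this is clear. In odd $D$ we have $p\ge4$, and the left side is less than $1-3x_2^2$. This is less than $2-4x_2$ because $(1-3x_2)(1-x_2)>0$.

\subsection*{Six dimensions}

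Here $x_2$ can approach $1/2$, but the identities of the last section determine $P$ in terms of $n$ and $\rho$. Extremality gives
\be
A_1+A_2=\frac{\mu_e}2-2,\qquad A_1A_2=\frac{\mu_e}2+1,\qquad\Delta_2=\frac{\mu_e}2+4,\qquad\mu_e\ge16 .
\ee
Set $k=4n^2-2n$. The leading coefficient of $P$ and (\ref{atrho}) give
\be\label{six}
P=(k+4)z+2(A_1+A_2)-3k\rho,\qquad ke_1e_2=1-q/2 .
\ee
So $\lambda<-1/4$ is equivalent to
\be\label{goal6}
k(3\rho-1)>\frac98\mu_e+1 .
\ee
The bracket in (\ref{sum}) is at least $-1/2$, and $\sum T_j=(e_1+e_2)/2-q/4-ne_1e_2$. Therefore $ke_1e_2\ge1+q/2-e_1-e_2$. Averaging this with (\ref{six}) gives $ke_1e_2\ge1-(e_1+e_2)/2$, which is
\be\label{low6}
k\rho^2\ge A_1A_2+\frac\rho2(A_1+A_2)>\frac{\mu_e}4(2+\rho).
\ee

Next apply (\ref{six}) to a configuration with $n-1$ points. It has $q\ge1/(n-1)$, and $e_i\ge x_i$ by the choice of $n$. This gives $\mu_e\ge4(n-1)^2$. Together with $\mu_e\ge16$, it implies $k<5\mu_e/2$, so (\ref{low6}) forces $\rho>1/2$. On the interval $1/2\le\rho\le1$ one has $(2+\rho)(3\rho-1)\ge5\rho^2$. Thus $k(3\rho-1)>5\mu_e/4$, and (\ref{goal6}) holds.

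\subsection*{Seven dimensions}

Let $c_1=A_1+A_2+A_3$ and $c_3=A_1A_2A_3$. Extremality gives $c_3=c_1+2$ and $\Delta_2=4c_1+12$. The leading and constant coefficients of $P$, with (\ref{atrho}), give
\be
P=4(n^2+1)z^2+\Big[(2-8n^2)\rho+3c_1+\frac{c_3}{\rho^2}\Big]z-\frac{4c_3}\rho
\ee
and
\be\label{seven}
4n^2e_1e_2e_3=E-q .
\ee
The distance from the bound then factorizes:
\be\label{factor}
\Delta_2\Big(\lambda+\frac14\Big)=-\frac{2\rho-1}{\rho^2}\Big[(4n^2-1)\rho^2-c_3(2\rho-1)\Big].
\ee
The right side of (\ref{sum}) is now nonnegative, so
\be\label{low7}
4n^2\rho^2\ge(\rho+A_1)(\rho+A_2).
\ee
The bracket in (\ref{factor}) is thus at least $A_1A_2+\rho(A_1+A_2)-c_3(2\rho-1)$. This is linear in $\rho$ and positive at $\rho=1/2$. At $\rho=1$ it equals $A_1A_2-2-A_3=x_3/(x_1x_2)-1/x_3\ge0$. So it is enough to show that $\rho>1/2$.

Suppose instead that $\rho\le1/2$. Then (\ref{low7}) gives
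\be\label{contra}
4n^2\ge(1+2A_1)(1+2A_2)=1+2x_3(1+x_3)\mu_e .
\ee
Since $x_3\ge1/3$ and $\mu_e\ge27$, the right side is at least $25$. Hence $n\ge3$.

A configuration with $n-1$ points has $\rho\ge1$, and by (\ref{seven}) it satisfies
\be
4(n-1)^2\le\frac{E-1/(n-1)}{e_1e_2e_3}.
\ee
The right side decreases with $\rho$ for $\rho\ge1$. Indeed $E\ge1$ there, so
$\sum e_i(1-e_i)\le E(3-E)/3\le(E-\frac12)(3-E)$, and its logarithmic derivative is not positive. Evaluating at $\rho=1$, we obtain
\be
\mu_e\ge\frac{4(n-1)^3}{n-2}\ge\frac{27}8n^2 ,
\ee
where the second inequality is an equality at $n=4$. Also, $(x_3-x_1)(x_3-x_2)\ge0$ implies $1/\mu_e\ge x_3^2(1-2x_3)$, and the right side decreases for $x_3\ge1/3$.

If $n=3$, then $\mu_e\ge32$ and hence $x_3>2/5$. The right side of (\ref{contra}) exceeds $36$. If $n\ge4$, then $\mu_e\ge54$ and hence $x_3>9/20$. The right side of (\ref{contra}) exceeds $\frac{13}{10}\cdot\frac{27}8n^2>4n^2$. Both cases are contradictions, so the bound is violated in seven dimensions as well.

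\section{Growing modes}

Fix the configuration just found, and let $\nu=\sqrt{-\lambda-1/4}$.

\subsection*{The angular equation}

To turn on $\Gamma$, write
\be
m=\sum_j\frac1{z+w_j}+\omega(z),
\ee
where $\omega=\sum_{l\ge0}\omega_lz^l$ has real coefficients and finite norm $\sum(l+1)|\omega_l|\Lambda^l$. The radius $\Lambda$ is much larger than $A_1$ and $\rho$. Expand the right side of (\ref{ric}) as a Laurent series $\sum Q_lz^l$ on $|z|=\Lambda$, with norm $\sum|Q_l|\Lambda^l$, and require that $Q_l=0$ for all $l\ge0$.

At $\omega=0$, the part with $l\ge0$ is just $-\Gamma^2$. Its derivative with respect to $\omega$ is $4z\,\partial_z+4(2n+p+\ep-2)$, plus an operator of norm $O(1/\Lambda)$. This is invertible for large $\Lambda$. The implicit function theorem therefore gives $\omega$ as an analytic function of $(\Gamma,w_j,s_\pm,A_i)$, which vanishes at $\Gamma=0$.

With $\ell(r)=2r\,m(r^2)$, the poles of $P$ inside the circle are absent if
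\begin{gather}
\sum_{i=1}^p\frac1{w_j-A_i}+\frac\ep{w_j}-\sum_\pm\frac1{w_j+s_\pm^2}+\sum_{k\ne j}\frac2{w_j-w_k}=2\omega(-w_j),\label{b1}\\
\ell(s_\pm)=\Gamma\pm2\tau .\label{b2}
\end{gather}
Put $s_\pm=\pm\sqrt\rho+\alpha/2$, and suppose first that $A_1>A_2$. At $\Gamma=0$, equations (\ref{b1}) and the difference of the two equations (\ref{b2}) are even in $\alpha$. They reduce to (\ref{bethe}) at $\alpha=0$, where their Jacobian in $(w_j,\rho)$ is invertible. The sum of the two equations (\ref{b2}) is odd in $\alpha$, with derivative $\ell_r(\sqrt\rho)=(1-q)/\rho>0$. So the configuration continues to a real analytic solution for $0\le\Gamma\le\Gamma_0$. We take $\Gamma_0$ small enough that $0<|s_\pm|<1$ and $|\alpha|<1$. Since $\ell$ is odd, (\ref{b2}) shows that $\alpha\ne0$ when $\Gamma\ne0$.

The resulting $P$ is holomorphic inside the circle, and extends outside with growth $O(z^{p-1})$. It is therefore a polynomial of degree at most $p-1$. The conditions (\ref{pol}) hold automatically for $\Gamma>0$. The one on $P(0)$ is (\ref{ric}) at $z=0$. The others follow from the identity (\ref{key}) in the appendix, since (\ref{b2}) makes its left side regular at $r=s_+$, and similarly for $s_-$.

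Up to a constant, the angular factor of $Z$ is
\be\label{Theta}
\Theta=\prod_j\Big(\sum_i\frac{\gamma_i^2}{A_i-w_j}\Big)\;\exp\sum_{\rm angular}\int_0^{z_u}\omega\,dz .
\ee
The elementary symmetric functions of the angular $z_u$ are linear in the $\gamma_i^2$. So $\Theta$ is analytic on the whole sphere, including the axes.

If some spins coincide, replace $A_i$ by $A_i+\vartheta d_i$, with $d_1>\dots>d_p$. When $A_1>A_2$, everything above is analytic at $\vartheta=0$. When $A_1=A_2$, write $w_j=A_1+\vartheta v_j$, multiply (\ref{b1}) by $\vartheta$, and multiply $\Theta$ by $\vartheta^n$. The equations are again analytic at $\vartheta=0$, where (\ref{b1}) becomes
\be
\sum_{A_i=A_1}\frac1{v_j-d_i}+\sum_{k\ne j}\frac2{v_j-v_k}=0 .
\ee
This has a solution with $d_2<v_1<\dots<v_n<d_1$, the maximum of a function with negative definite Hessian. At $\vartheta=\Gamma=0$, (\ref{b2}) does not involve the $v_j$ and has invertible Jacobian in $(\rho,\alpha)$. So the implicit function theorem applies as before, and $\Theta$ has a nonzero limit. The field equations hold for $\vartheta>0$ and any solution $R$ of (\ref{ode}), so by continuity they hold at $\vartheta=0$.

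\subsection*{The radial equation}

Let $\mu_e\le\mu\le\mu_e+1$. The function $\sigma=r^{-\delta}/\prod_\pm(r^2-s_\pm^2)$ is smooth and positive for $r\ge1$, and (\ref{ode}) takes the form
\be
\frac1\sigma(\sigma\Delta R_r)_r=\Big(\frac{\Gamma^2\Pi^2}\Delta+W\Big)R,\qquad W=P-2\sum_\pm\frac{s_\pm(\Gamma\Pi\pm2\tau\Delta)}{r^2-s_\pm^2}.
\ee
Define $dr_*=\Pi\,dr/\Delta$ and $\psi=\sqrt{\sigma\Pi}\,R$. We obtain a Schr\"odinger equation on the whole line,
\be\label{schr}
-\partial_*^2\psi+{\cal V}\psi=-\Gamma^2\psi,\qquad{\cal V}=\frac{\Delta W}{\Pi^2}+\frac{\partial_*^2\sqrt{\sigma\Pi}}{\sqrt{\sigma\Pi}} .
\ee
The potential depends continuously on $\Gamma$ in the supremum norm. It obeys $|{\cal V}|\le C\Delta/(\Pi r^2)$ uniformly in $\Gamma$ and $\mu$, so it vanishes at both ends. Let ${\cal E}_j(\Gamma)$ be the $j$th min-max value of $-\partial_*^2+{\cal V}$. It is continuous in $\Gamma$, and is a simple eigenvalue whenever it is negative. We want to solve ${\cal E}_j(\Gamma)+\Gamma^2=0$.

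First consider $\Gamma=\Gamma_0$. Since $\Delta/\Pi$ increases with $r$, the bound on ${\cal V}$ shows that ${\cal V}>-\Gamma_0^2/2$ outside an interval whose length in $r_*$ is bounded independently of $\mu$. Neumann bracketing then gives a $j_0$, independent of $\mu$, such that ${\cal E}_j(\Gamma_0)+\Gamma_0^2>0$ for $j>j_0$.

Now consider $\Gamma=0$. For compactly supported functions the quadratic form is $\int\sigma(\Delta R_r^2+WR^2)\,dr$. Here $W=P-4\Delta/(r^2-\rho)\le P$, and $\Delta$ is at most its extremal value. Given $0<\nu'<\nu$, there are thus $r_0>1$ and $C'>0$, independent of $\mu$, such that the form is strictly less than
\be
C'\int\Big[(r-1)^2R_r^2-\big(\tfrac14+\nu'^2\big)R^2\Big]dr
\ee
for nonzero $R$ supported in $(r_+,r_0]$. This last integral vanishes for
\be
R=(r-1)^{-1/2}\sin\Big(\nu'\ln\frac{r-1}{r_0-1}\Big),
\ee
restricted to the interval between two consecutive zeros. (Trial functions in the throat were used for scalar fields in \cite{DR}.) These intervals do not overlap, so ${\cal E}_j(0)<0$ whenever
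\be\label{count}
j<\frac{\nu'}\pi\ln\frac{r_0-1}{r_+-1}.
\ee
At extremality this holds for all $j$.

By the intermediate value theorem, each $j>j_0$ satisfying (\ref{count}) gives a $\Gamma_j\in(0,\Gamma_0)$ for which (\ref{schr}) has a square integrable solution. The $\Gamma_j$ are distinct because the eigenvalues are simple. Since $\kappa/(r_+-1)$ has a positive limit as $\mu\to\mu_e$, this is the number of modes claimed in the theorem.

\subsection*{Boundary conditions}

At infinity, ${\cal V}=O(r^{-2})$, so $R_r/R\to-\Gamma$ and all derivatives of $R$ are $O(R)$. The coefficients in (\ref{h}) grow at most like powers of $r$, so $h$ decays exponentially.

Near the horizon, write $Z=e^{\Gamma(t+r_*)}F(r)\Theta$. Then
\be
(\sigma\Delta F_r)_r+2\Gamma\sigma\Pi F_r+\big[\Gamma(\sigma\Pi)_r-\sigma W\big]F=0 .
\ee
This has a formal power series solution with $F(r_+)=1$. For $\kappa>0$ the horizon is a regular singular point and the series converges. For $\kappa=0$ it is an irregular singular point of rank one. The series is then the asymptotic expansion of a true solution in a sector around $r>1$ \cite{Olver}, so this solution is smooth on $r\ge1$. In both cases the corresponding $\psi$ decays like $e^{\Gamma r_*}$, so it is the square integrable solution. Thus $Z$ is smooth in ingoing coordinates. Since $|s_\pm|<1\le r_+$, so is $h$.

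\subsection*{The modes are not pure gauge}

We use essentially the curvature component that serves this purpose in \cite{LZ}. In (\ref{null}), take $r_1=-r$, and let $r_2$ belong to the angular coordinate between $-A_1$ and $-A_2$. The vectors $N_1,N_2$ are null and orthogonal, and they commute. Differentiating (\ref{null}) with the help of (\ref{cky}) gives
\be
\nabla_{N_u}N_u=0,\qquad\nabla_{N_1}N_2=\nabla_{N_2}N_1=(N_2-N_1)/r_{12},
\ee
where $r_{12}=r_1-r_2$. Write $h_{uv}=h(N_u,N_v)$ and define
\begin{align}
J_1&=N_1h_{12}-N_2h_{11}+(h_{12}-h_{11})/r_{12},\nonumber\\
J_2&=N_1h_{22}-N_2h_{12}+(h_{12}-h_{22})/r_{12},\\
I&=r_{12}\big[N_1(J_2/r_{12})-N_2(J_1/r_{12})\big].\nonumber
\end{align}
If $h=\sym\nabla X$, then $2J_u/r_{12}=N_u[(N_1X_2-N_2X_1)/r_{12}]$, where $X_u=X\cdot N_u$. So $I=0$ for every pure gauge perturbation.

For our modes, let $\chi_u=(r_u+s_+)(r_u+s_-)$. Then $U\cdot N_u=[(2r_u+\alpha)N_u-2]Z/\chi_u$. Equation (\ref{adh}) in the appendix gives $(\alpha+r_u+r_v)h_{uv}=(\sym\nabla U)(N_u,N_v)$, and in particular
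\be
h_{uu}=\chi_u^{-2}\big[\chi_uN_u^2-(2r_u+\alpha)N_u+2\big]Z .
\ee
As $r\to\infty$ at fixed time and angles, $h_{11}$, $h_{12}$ and their derivatives are $O(R/r)$, while $h_{22}/R$ is independent of $r$. Hence $I/R\to4\Gamma^2h_{22}/R$.

If $h_{22}$ vanished identically, one more derivative would give $N_2^3Z=0$. Then $e^{\Gamma r_2}\Psi(r_2^2)$ would be a polynomial of degree at most two. But it has $2n\ge4$ zeros. So $I\ne0$.

For coincident spins we take $\vartheta\to0$ in these formulas, away from the axes. When $A_1=A_2$, we first multiply $N_2$ by $\vartheta$ and $I$ by $\vartheta^2$. With $z_2=-A_1-\vartheta v$, the limit of $\vartheta^2h_{22}$ is a nonzero multiple of $\partial_v^2Z$. It does not vanish, because $Z$ is proportional to $\prod(v-v_j)$ and $n\ge2$. This completes the proof of the theorem.

\section{Discussion}

We have found that in $D\ge6$, Myers-Perry black holes which rotate in every plane have the following properties:

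1) At extremality, they have an axisymmetric perturbation which violates the near horizon bound, whatever the ratios of the spins.

2) At extremality, they have infinitely many growing modes.

3) They become unstable at nonzero temperature, and the number of growing modes diverges at least logarithmically as the temperature goes to zero.

\noindent The question raised in \cite{DMS} therefore has a negative answer. The effective extremal limit anticipated in \cite{Horowitz} is present even for the families that have a true one, and it is always reached first. The proof needs two spins and $x_2<1/2$ to get started. Kerr has only one spin, and in five dimensions $x_2\ge1/2$.

The result concerns the linearized equations. It does not locate the onset of the instability, and I have not shown that the unstable range of masses is uniform in the spins. It also says nothing about families with a vanishing spin, which have no regular extremal limit. One expects a new branch of stationary black holes to appear at the onset of each mode. If so, infinitely many branches accumulate at every extremal Myers-Perry solution in $D\ge6$.

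\appendix
\section{The separation of variables}

This appendix follows the derivation of Lyu and Zhao \cite{LZ}. We first show that
\be\label{scalar}
\Box Z=2f,\qquad\nabla\cdot V_\pm=\pm(\tau f-\tilde f).
\ee
Fix $u$ and drop the label. Let $\ell=\partial_r\ln Z$, $k=\Gamma\Pi/\Delta$, $c_\pm=k\pm2\tau$ and ${\cal D}=\partial_r+\ell-\delta/r$. Define
\be
\varphi_\pm=\frac{\Delta(r\ell-s_\pm c_\pm)}{z-s_\pm^2},\qquad b_\pm=\frac{\Delta(rc_\pm-s_\pm\ell)}{z-s_\pm^2}.
\ee
By (\ref{metric}) and (\ref{null}), the part of $V_\pm$ in this plane is $CZ[b_\pm\partial_r-(\Pi/\Delta)\varphi_\pm\zeta]$. Its contributions to $\xi\cdot V_\pm$ and $\nabla\cdot V_\pm$ are $CZ\varphi_\pm$ and $CZ({\cal D}b_\pm-k\varphi_\pm)$. Equation (\ref{ode}) says
\be\label{odeA}
{\cal D}(\Delta\ell)-\Delta k^2-2(\varphi_++\varphi_-)=P ,
\ee
so the contribution to $\Box Z-2f$ is $CZP$.

Let $Y=z-s_+^2$. Apply ${\cal D}$ to $Yb_+$, and use (\ref{odeA}), $r\Delta\ell=Y\varphi_++s_+\Delta c_+$ and $rb_+=\Delta c_+-s_+\varphi_+$. This gives
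\be\label{mid}
Y{\cal D}b_+=c_+Y\varphi_+-2s_+\varphi_-+s_+\Delta(c_+^2-k^2)+(r\partial_r-1-\delta)(\Delta c_+)-s_+P .
\ee
Next substitute $(s_+^2-s_-^2)\varphi_-=Y(\varphi_+-\varphi_-)+\Delta(k/\tau+2\tau\alpha)$. The mass drops out of $(r\partial_r-1-\delta)\Delta$, and we get
\be\label{key}
{\cal D}b_+-k\varphi_+-\tau(\varphi_++\varphi_-)+\frac{\varphi_+-\varphi_-}\alpha=\frac{G_+(z)}{z-s_+^2}.
\ee
For the constant value $z=0$ in odd $D$, set $r=\ell=0$ and omit the terms with ${\cal D}$. Then (\ref{odeA}) and (\ref{mid}) are both equivalent to the condition on $P(0)$ in (\ref{pol}), so (\ref{key}) still holds.

By (\ref{pol}), the right sides of (\ref{odeA}) and (\ref{key}) are polynomials of degree at most $p-1$. The divided difference $\sum_uC_u$ over $p+1$ points annihilates them. This proves (\ref{scalar}) for $V_+$, and $V_-$ follows by exchanging $s_\pm$.

The rest is covariant. From (\ref{cky}) and $R_{ab}=0$,
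\begin{align}
\nabla(Hv)&=-(\nabla v)H+(\xi\cdot v)g-v\otimes\xi,\label{r1}\\
\Box(Hv)&=H\Box v+2d(\xi\cdot v)-2\xi\,\nabla\cdot v .\label{r2}
\end{align}
Differentiate the definitions of $V_\pm$ using (\ref{r1}) and $(s_\pm+H)U=2dZ\pm V_\mp/\tau$. One finds that exchanging $s_\pm$ transposes $M$:
\be
M^T=(s_-+H)^{-1}\big(\nabla V_++\tau\,\xi\otimes U+\tilde fg\big).
\ee
Hence $\nabla U=(s_++H)M+(s_-+H)M^T$. With $\ad h=Hh-hH$, the symmetric part is
\be\label{adh}
(\alpha+\ad)h=\sym\nabla U .
\ee
Its trace shows that $h$ is traceless, since $\nabla\cdot U=0$.

By (\ref{scalar}), the divergence of $(s_++H)M$ on its second index is $-\tau(\nabla U)\xi$. Expanding this gives $\nabla^bM_{ab}=-2\tau h_{ab}\xi^b$. Exchanging $s_\pm$ gives $\nabla^bM_{ba}=2\tau h_{ab}\xi^b$. So $h$ is transverse.

Since $\xi$ preserves $H$ and $\nabla_\xi H=0$, the matrices $\nabla\xi$ and $H$ commute. Then (\ref{r2}) and (\ref{scalar}) give $\Box V_+=2M\xi+2\tau(\nabla\xi)U$. Adding the exchanged equation gives $\Box U=4h\xi$.

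Now apply ${\cal P}h_{ab}=\Box h_{ab}+2R_{acbd}h^{cd}$ to (\ref{adh}). The right side becomes $\sym\nabla\Box U=4\sym\nabla(h\xi)$. The integrability condition of (\ref{cky}) implies that the curvature term commutes with $\ad$. By (\ref{r2}), the left side therefore becomes $(\alpha+\ad){\cal P}h+4\sym\nabla(h\xi)$. The eigenvalues of $\ad$ have real parts $0$, $\pm r$ or $\pm2r$, so $\alpha+\ad$ is invertible. Thus ${\cal P}h=0$, which is the linearized Einstein equation.

\end{document}
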